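\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amsfonts,amssymb,mathtools}
\usepackage[textwidth=155mm,textheight=235mm,centering]{geometry}
\usepackage{cite,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=\textup{(\roman*)},ref=\roman*,leftmargin=2.6em}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Zp}{\mathbb Z_{(p)}}
\newcommand{\Qab}{\mathbb Q^{\mathrm{ab}}}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
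\newcommand{\WW}{\mathcal W}
\newcommand{\PP}{\mathcal P}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\pp}{\mathfrak p}
\newcommand{\hh}{\mathfrak h}
\newcommand{\nrm}{\trianglelefteq}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\bl}{bl}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cor}

\title[A Galois-equivariant correspondence for inertial blocks]
{A Galois-equivariant character correspondence for inertial blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Finite groups, inertial blocks, nilpotent blocks, DGN
correspondence, Galois automorphisms, character triples}

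\begin{document}
\begin{abstract}
For every inertial block of a finite group, we construct a
height-preserving bijection from the set of all its irreducible
characters onto that of its Brauer correspondent. The bijection commutes
with group and Galois automorphisms and gives block relations between
$\HH$-triples in an arbitrary overgroup. Thus inertial blocks, and in
particular nilpotent blocks, satisfy the inductive form of the
Alperin--McKay--Navarro conjecture, and they do so in every height.
This removes both the central-defect hypothesis and the height-zero
hypothesis from Chen's Galois-equivariant Dade--Glauberman--Nagao
correspondence. The proof normalizes a Morita bimodule through its
multiplicity module and controls the remaining $p$-primary obstruction
with the Brou\'e--Puig $*$-construction.
\end{abstract}
\maketitle

\section*{Background and main theorem}

Fix a prime $p$. The Alperin--McKay conjecture compares the height-zero
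characters of a $p$-block with those of its Brauer correspondent, and
Navarro's refinement \cite{Nav04} asks that the comparison respect a
certain group $\HH$ of Galois automorphisms. Inductive arguments need
more than a bijection: corresponding characters must have the same
Clifford theory in every overgroup. This is expressed by the block
isomorphisms of character triples of Navarro and Sp\"ath \cite{NS14} and
by the $\HH$-triples of Navarro, Sp\"ath and Vallejo \cite{NSV20}. Chen
\cite{Che26b,Che26c} combined them in a relation $\ge_b$, and proved that
height-zero bijections satisfying this relation exist for all blocks if
an inductive condition holds for all simple groups.

That reduction rests on the main theorem of \cite{Che26a}, which
constructs such bijections above the Dade--Glauberman--Nagao (DGN)
correspondence. The theorem concerns a group $G$ with a normal subgroup
$N$ of $p$-power index, and a block of $G$ covering a block of $N$ whose
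defect group is central in $G$. It is confined to characters of height
zero. It refines \cite[Theorem~5.13]{NS14} and builds on work of Dade
\cite{Dad80}, Turull \cite{Tur08}, Ladisch \cite{Lad11} and Fu
\cite{Fu26}.

The blocks in Chen's theorem are nilpotent. Extensions of nilpotent
blocks were described by K\"ulshammer and Puig \cite{KP90} and by Puig
and Zhou \cite{PZ12}. From the resulting graded Morita equivalences,
Rossi \cite[Section~3]{Ros24} obtained block isomorphisms of character
triples for nilpotent blocks in all heights, without Galois
automorphisms.

Nilpotent blocks belong to Puig's larger class of \emph{inertial} blocks
\cite{Pui11}. These are the blocks that are Morita equivalent to their
Brauer correspondents through a bimodule with endopermutation source.
Huang \cite{Hua26} proved the Isaacs--Navarro refinement of the
Alperin--McKay conjecture for them. Their extensions are less well
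understood. Zhou \cite{Zho16} treated extensions of $p'$-index, and
equivariant Morita equivalences occur in further work of Zhou and
collaborators (see the references in \cite{JZZ26}). Zhang and Zhou
\cite{ZZ26} extend the Morita bimodule to an overgroup under two
assumptions: that a defect group $P$ of the extension is abelian, and
that the block of $GP$ is again inertial.

Here we treat all inertial blocks, all heights and all overgroups,
together with the Galois action. Let $\HH\leq\Gal(\Qab/\Q)$ be the group
of automorphisms that act on the roots of unity of order prime to $p$ as
an integral power of $\zeta\mapsto\zeta^p$. The relation $\ge_b$ is
recalled in Section~\ref{sec:prelim}.

\begin{thmA}
Let $G$ be a normal subgroup of a finite group $A$, and let $D$ be a
$p$-subgroup of $G$. Let $\mathcal B$ be the set of inertial blocks of
$G$ with defect group $D$, and let $\mathcal B'$ be the set of their
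Brauer correspondents in $N_G(D)$. Then there is an
$N_A(D)\times\HH$-equivariant bijection
\[
 \Omega:\Irr(\mathcal B)\longrightarrow\Irr(\mathcal B')
\]
that preserves heights and maps each block onto its Brauer
correspondent. For every $\chi\in\Irr(\mathcal B)$, with
$\chi'=\Omega(\chi)$, we have
\[
 (A_{\chi^{\HH}},G,\chi)_{\HH}\ge_b
 (N_A(D)_{\chi'^{\HH}},N_G(D),\chi')_{\HH}.
\]
\end{thmA}

Here $\Irr(\mathcal B)$ consists of all irreducible characters in the
blocks of $\mathcal B$, and $A_{\chi^\HH}$ is the stabilizer of the
Galois orbit of $\chi$. As far as we know, the theorem is new for
nilpotent blocks, and for inertial blocks it is new even if the Galois
action is ignored. The proof does not use the classification of finite
simple groups. In the DGN setting it gives the following.

\begin{corB}
Let $N\leq G$ be normal subgroups of a finite group $A$ such that $G/N$
is a $p$-group. Let $b_0$ be a nilpotent block of $N$, let $b$ be the
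block of $G$ covering it, and let $D$ be a defect group of $b$.
\begin{enumerate}
\item The block $b$ and its Galois conjugates lie in $\mathcal B$, so
Theorem~A applies to all their irreducible characters.
\item Suppose that the defect group of $b_0$ is central in $G$, and let
$\theta\in\Irr(b_0)$ be $G$-invariant, with generalized DGN correspondent
$\phi\in\Irr(N_N(D))$. Then $\Omega$ maps $\Irr(G\mid\theta^\gamma)$ onto
$\Irr(N_G(D)\mid\phi^\gamma)$ for every $\gamma\in\HH$.
\end{enumerate}
\end{corB}

Restricting (ii) to height zero recovers \cite[Theorem~A]{Che26a}.

The proof starts from a Morita bimodule with endopermutation source.
After a twist, its multiplicity module takes a standard form. The
bimodule is then stable under all relevant group and Galois
automorphisms, and the operators realizing them multiply correctly modulo
the radical. What remains, for each character, is a $p$-primary
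cohomology class. We do not know that $p$-extensions of inertial blocks
are inertial, so we cannot read this class off a structure theorem.
Instead we use the Brou\'e--Puig $*$-construction to show that it is the
same for all characters, whatever their height. A determinant calculation
then evaluates it. For odd $p$ it vanishes when the source has
determinant one. For $p=2$ this can fail, and the source has to be
multiplied by an explicit sign character.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:inertial}
describes the characters of an inertial block. The bimodule is normalized
in Section~\ref{sec:bimodule}, and the $p$-primary obstruction is removed
in Section~\ref{sec:obstruction}. Sections~\ref{sec:mixed}
and~\ref{sec:blocks} deal with comparison functions and with blocks.
Section~\ref{sec:completion} proves Theorem~A and Corollary~B and records
what is left open.

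\section{Preliminaries}\label{sec:prelim}

Our references for block theory are \cite{Nav98,The95,Lin18}. A block is
identified with its idempotent, in either characteristic. For a group
$X$, we write $\Delta X$ for its diagonal copy in a direct power.

\subsection{Coefficient fields and Galois actions}

Fix a finite group $A$, an integer $n$ with $p^n\geq|A|_p$, and an
embedding $\Qab\subseteq\overline\Q_p$. Let $K$ be the completion of the
extension of $\Q_p$ generated by the roots of unity of order $p^n$ and
those of order prime to $p$. Let $\OO$ be its valuation ring, with
maximal ideal $\pp$ and algebraically closed residue field $k$. We use
the canonical decomposition $\OO^\times=k^\times\times(1+\pp)$. For an
irreducible character $\chi$, we denote by $S_\chi$ a module over $K$
affording it.

The group $\HH$ acts on $K$ through a discrete group
$\WW\cong\ZZ\times(\ZZ/p^n)^\times$. The torsion subgroup of $\WW$ is the
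kernel of the action on $k$. Its fixed ring $\OO_0$ is the ring of Witt
vectors of $k$, and contains the coefficients of all block idempotents.

We regard $A$ and $\WW$ as subgroups of $A\times\WW$ and use left
actions. For $a=(h,\sigma)$, put
\[
 {}^a(\lambda g)=\sigma(\lambda)hgh^{-1},\qquad
 {}^a\chi(g)=\sigma\bigl(\chi(h^{-1}gh)\bigr).
\]
This is the right action of $(h^{-1},\sigma)$ in \cite{NSV20,Che26a}, so
the change of convention does not affect our statements. These actions
commute with Brauer homomorphisms. Hence they respect defect groups,
Brauer pairs and the Brauer correspondence.

\subsection{Block relations between \texorpdfstring{$\HH$}{H}-triples}

Let $N\nrm X$ and $\theta\in\Irr(N)$. There is a projective
representation $\PP$ of $X_\theta$ associated with $\theta$ that has
entries in $\Qab$ and a factor set with values in roots of unity. If
$a=(h,\sigma)\in X\times\HH$ fixes $\theta$, then
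$x\mapsto\sigma(\PP(h^{-1}xh))$ is similar to $\mu_a\PP$ for a unique
function $\mu_a$ on $X_\theta/N$, the \emph{comparison function}; see
\cite[Section~1]{NSV20}. The next definition is that of \cite{Che26a}.

\begin{definition}\label{def:relation}
Let $X'\leq X$, $N'=N\cap X'$ and $\theta'\in\Irr(N')$. Suppose that $X$
stabilizes the Galois orbit of $\theta$ and $X'$ that of $\theta'$. Then
$(X,N,\theta)_\HH\ge_b(X',N',\theta')_\HH$ means the following.
\begin{enumerate}
\item $X=NX'$, $C_X(N)\leq X'$ and
$(X'\times\HH)_\theta=(X'\times\HH)_{\theta'}$.
\item There are projective representations $\PP,\PP'$ as above,
associated with $\theta,\theta'$, whose factor sets agree on
$X'_{\theta'}$ and which send each element of $C_X(N)$ to the same
scalar.
\item Their comparison functions agree on $X'_{\theta'}$ for all
$a\in(X'\times\HH)_\theta$.
\item The blocks of $\theta$ and $\theta'$ have a common defect group $D$
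with $N_N(D)\leq N'$. Whenever $N\leq W\leq X_\theta$ and $\mathcal Q$ is
an irreducible projective representation of $W/N$ with factor set inverse
to that of $\PP$, we have
\[
 \bl\bigl(\tr(\mathcal Q\otimes\PP'_{W\cap X'})\bigr)^W
 =\bl\bigl(\tr(\mathcal Q\otimes\PP_W)\bigr).
\]
\end{enumerate}
\end{definition}

\subsection{Obstruction classes}\label{sub:classes}

Let $X$ be a group with a homomorphism to $\WW$ whose kernel $X_0$ is
finite, of exponent dividing $|A|$. Let $N\leq X_0$ be normal in $X$, and
let $\theta\in\Irr(N)$ be $X$-invariant. For $x\in X$, choose an
$x$-semilinear bijection $s_x$ of $S_\theta$ with $s_xg={}^xg\,s_x$ and
$s_{gx}=gs_x$ for all $g\in N$. Then $s_xs_y=\alpha(x,y)s_{xy}$ for a
cocycle $\alpha$ of $X/N$. Its class
\[
 [\theta]\in H^2(X/N,K^\times)
\]
vanishes exactly when $S_\theta$ extends to a semilinear representation
of $X$. If semilinear operators on a space of dimension $d$ multiply with
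a cocycle $\alpha$, then taking determinants shows that $\alpha^d$ is a
coboundary.

\begin{lemma}\label{lem:multiplicity}
Suppose that $\Xi\in\Zp\Irr(X_0)$ is $X$-invariant and that
$\langle\Xi_N,\theta\rangle$ is a unit of $\Zp$. Then $[\theta]=0$ in
$H^2(X/N,K^\times)\otimes\Zp$.
\end{lemma}

\begin{proof}
First, $H^2(\WW',K^\times)=0$ for every $\WW'\leq\WW$. Indeed, let $T$ be
the torsion subgroup of $\WW'$. Then $H^1(T,K^\times)=0$ by Hilbert's
Theorem~90. Also $H^2(T,K^\times)=0$, because $K^T$ is a complete
discretely valued field with algebraically closed residue field and so
has trivial Brauer group \cite[X, \S7]{Ser79}. As $\WW'/T$ is trivial or
infinite cyclic, the claim follows by inflation and restriction.

Consequently every irreducible character of $X_0$ extends to a semilinear
representation of its stabilizer in $X$. Inducing, we find that each
$X$-orbit sum in $\Irr(X_0)$ is afforded by a semilinear $X$-module $U$.
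The natural operators on $\Hom_N(S_\theta,U)$ multiply with cocycle
$\alpha^{-1}$, so $\langle U_N,\theta\rangle[\theta]=0$. Now $\Xi$ is a
$\Zp$-linear combination of orbit sums.
\end{proof}

\subsection{The Brou\'e--Puig construction}

Let $\beta$ be a block of a finite group $X$, with maximal Brauer pair
$(Q,F_Q)$. For $v\in Q$, let $(v,F_v)$ be the Brauer element contained in
this pair. Elements $v,w\in Q$ are \emph{fused} if $(v,F_v)$ and
$(w,F_w)$ are $X$-conjugate. For a class function $\eta$ on $Q$, let
$\eta^\natural(v)$ be the average of $\eta$ over the elements fused to
$v$. If $(u,F)$ is conjugate to $(v,F_v)$, put
$\eta^\natural(u,F)=\eta^\natural(v)$. For $\xi\in K\Irr(\beta)$, define
\begin{equation}\label{eq:star}
 (\eta*\xi)(us)=\sum_F\eta^\natural(u,F)\,\xi(usF),
\end{equation}
where $u$ is a $p$-element, $s\in C_X(u)$ is $p$-regular, and $(u,F)$
runs over the $\beta$-Brauer elements at $u$. This definition is natural
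under group and Galois automorphisms.

\begin{lemma}\label{lem:star}
If $\eta\in\ZZ\Irr(Q)$ and $\xi\in\ZZ\Irr(\beta)$, then
$\eta*\xi\in\Zp\Irr(\beta)$.
\end{lemma}

\begin{proof}
When $\eta$ is constant on fusion classes, $\eta*\xi\in\ZZ\Irr(\beta)$ by
the theorem of Brou\'e and Puig \cite{BP80}. So it suffices to show that
$\eta^\natural\in\Zp\Irr(Q)$. Let $\omega$ be the characteristic
idempotent of the fusion system $\mathcal F$ of $\beta$; it is a
$\Zp$-linear combination of bifree $(Q,Q)$-bisets. By
\cite[Theorem~B]{Ree16}, the graph of a morphism $R\to Q$ of $\mathcal F$
has $|Q|/|\mathcal F(R,Q)|$ fixed points on $\omega$, and all other
subgroups of $Q\times Q$ have none. Hence the element
$\omega\otimes_Q\eta$ of $\Zp\Irr(Q)$ takes at $v$ the value
$|Q|^{-1}\sum_{w\in Q}|\omega^{(v,w)}|\eta(w)=\eta^\natural(v)$.
\end{proof}

Let $i$ be a source idempotent belonging to $(Q,F_Q)$, and let $v\in Q$.
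For a primitive idempotent $\ell$ of $(i\OO Xi)^{\langle v\rangle}$, the
number $\xi(v\ell)$ is either zero for all $\xi$ or a generalized
decomposition number at $(v,F_v)$; see \cite[\S43]{The95}. Therefore
\begin{equation}\label{eq:star-source}
 (\eta*\xi)(v\ell)=\eta^\natural(v)\,\xi(v\ell)
 \qquad\text{for every idempotent }\ell\in(i\OO Xi)^{\langle v\rangle}.
\end{equation}

\section{Inertial blocks}\label{sec:inertial}

Until Section~\ref{sec:completion}, we fix $G\nrm A$ and an inertial
block $b$ of $G$ with maximal Brauer pair $(D,e)$. Being inertial does
not depend on the choice of $\OO$, since Morita equivalences with
endopermutation source lift from $k$ \cite{KL18}.

\subsection{Source algebras}

Set
\[
 C=C_G(D),\qquad H=N_G(D),\qquad I=N_G(D,e),\qquad E=I/DC,
\]
and let $Z$ be the Sylow $p$-subgroup of $Z(G)$. Let $\Gamma$ be the
stabilizer of $(D,e)$ in $A\times\WW$. It contains $I$ and $C_A(G)$ as
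normal subgroups. The idempotent $e$ is a block of both $C$ and $I$, and
we write $\Irr(e)$ for its set of irreducible characters of $I$.

The algebra $kCe$ has one simple module. Choose a primitive idempotent
$i_0\in\OO Ce$ and a primitive idempotent $i\in(\OO Gb)^D$ with
$\Br_D(i)=\Br_D(i_0)$. Then $B=i\OO Gi$ and $B_0=i_0\OO Ii_0$ are source
algebras of $b$ and $e$. By \cite[\S45]{The95}, we may identify $B_0$
with the block algebra of a group
\[
 \hat L=D\rtimes\hat E
\]
lying over a linear character $\nu$ of $\hat Z$. Here $\hat E$ is a
central extension of $E$ by a $p'$-group $\hat Z$, and the $p'$-group $E$
acts faithfully on $D$.

Since $b$ is inertial, there is an isomorphism of interior $D$-algebras
\begin{equation}\label{eq:inertial}
 B\cong\End_\OO(V)\otimes_\OO B_0,
\end{equation}
where $V$ is an indecomposable endopermutation $\OO D$-lattice with
vertex $D$ \cite[2.16]{Pui11}. Moreover, $b$ and $e$ have the same fusion
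system \cite[7.6]{Pui99}. Thus, for both blocks, elements of $D$ are
fused exactly when they are $I$-conjugate. The rank of $V$ is prime to
$p$, and so its character $\tr_V$ vanishes nowhere on $D$.

\begin{definition}
An indecomposable endopermutation $\OO D$-lattice $V$ with vertex $D$ is
\emph{admissible} if an isomorphism \eqref{eq:inertial} exists, $V$ is
$\Gamma$-stable, and $Z$ acts trivially on $V$.
\end{definition}

\begin{lemma}\label{lem:admissible}
There is an admissible lattice $V_1$ of determinant one. If $\lambda$ is
a $\Gamma$-invariant linear character of $D/Z$, then $V_1\otimes\lambda$
is admissible.
\end{lemma}

\begin{proof}
Let $V$ satisfy \eqref{eq:inertial}. For $a\in\Gamma$, the idempotents
$i$ and ${}^ai$ are conjugate in $(\OO G)^D$. Hence
${}^a(iU)\cong i({}^aU)$ as $D$-modules, for every $\OO Gb$-module $U$.
If $U$ is simple, then $iU$ is a multiple of $k\otimes V$, so
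$k\otimes V$ is $\Gamma$-stable. There is also a nonzero lattice $U$ for
which $iU$ is a multiple of $V$. Taking $a\in I$, we see that $V$ is
$I$-stable.

An $I$-invariant linear character $\lambda$ of $D$ defines an
automorphism $uy\mapsto\lambda(u)uy$ of $B_0$, where $u\in D$ and
$y\in\hat E$. It follows that $V\otimes\lambda$ also satisfies
\eqref{eq:inertial}. As $\det V$ is $I$-invariant and $p\nmid\rk V$, some
such twist $V_1$ has determinant one. Two indecomposable endopermutation
lattices with vertex $D$ and isomorphic reductions differ by a linear
character \cite[Section~7.3]{Lin18}. Comparing determinants gives
${}^aV_1\cong V_1$ for all $a\in\Gamma$. Finally, $Z$ is central in $B$,
so it acts on $V_1$ by scalars, and these are trivial because the
determinant is one. The second assertion is now clear.
\end{proof}

\subsection{Characters}

Fix an isomorphism \eqref{eq:inertial}. Each $\chi\in\Irr(b)$ restricts
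to $B$ as $\tr_V\otimes\hat\chi$ for a unique
$\hat\chi\in\Irr(\hat L\mid\nu)$. Let $\chi^\flat\in\Irr(e)$ be the
character whose restriction to $B_0$ is $\hat\chi$. The map
$\chi\mapsto\chi^\flat$ is a bijection. It is induced by a Morita
equivalence, so it preserves heights \cite{Bro90}. Put
\[
 \cS_V=\{\chi\in\Irr(b)\mid D\leq\ker\chi^\flat\}.
\]
Then $\chi\in\cS_V$ if and only if $D\leq\ker\hat\chi$, that is, if and
only if $u\mapsto\chi(ui)$ is a multiple of $\tr_V$. For these characters
$\hat\chi(1)=\chi^\flat(i_0)$ is prime to $p$, and
\begin{equation}\label{eq:regular}
 \sum_{\chi\in\cS_V}\hat\chi(1)\hat\chi
 =\Ind_{D\times\hat Z}^{\hat L}(1\times\nu),\qquad
 \sum_{\chi\in\cS_V}\hat\chi(1)^2=|E|.
\end{equation}

\begin{lemma}\label{lem:pairing}
For a class function $\eta$ on $D$ and $\chi_1,\chi_2\in\Irr(b)$,
\[
 \langle\eta*\chi_1,\chi_2\rangle
 =\langle\eta*\chi_1^\flat,\chi_2^\flat\rangle
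 =\frac1{|\hat L|}\sum_{g\in\hat L}
   \eta^\natural(g_p)\,\hat\chi_1(g)\hat\chi_2(g^{-1}).
\]
\end{lemma}

\begin{proof}
Write the restriction of $\eta*\chi_1$ to $B$ as $\tr_V\otimes\xi$. Let
$u\in D$, let $s\in C_{\hat L}(u)$ be $p$-regular, and let $\ell$ be an
idempotent of $\OO\langle s\rangle$. Applying \eqref{eq:star-source} to
$1\otimes\ell$ gives
\[
 \tr_V(u)\,\xi(u\ell)=\eta^\natural(u)\tr_V(u)\,\hat\chi_1(u\ell).
\]
We may cancel $\tr_V(u)$. As $s$ is a linear combination of such
idempotents, $\xi(us)=\eta^\natural(u)\hat\chi_1(us)$. This proves the
formula for $G$. The same argument with $V=\OO$ proves it for $I$.
\end{proof}

\section{Semilinear realizations on a Morita bimodule}
\label{sec:bimodule}

Let $V$ be admissible. We choose \eqref{eq:inertial} so that the
resulting Morita bimodule is $\Gamma$-stable, and we normalize the
operators that realize $\Gamma$ on it.

\subsection{Operators on the source}

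We need the following splitting theorem, which goes back to Dade and Puig
\cite{Pui86}. We use it in the form given by Fu
\cite[Theorem~4.2]{Fu26}; see also \cite[Section~1]{Che26a}. Let $V_0$ be
an absolutely indecomposable endopermutation module with vertex $D$ over
a finite field $k_0$. Then there is a homomorphism $\Phi$ from the
normalizer of the image of $D$ in $\GL_{\mathbb F_p}(V_0)$ to
$\GL_{\mathbb F_p}(k_0)$ that extends the residue map
$\End_{k_0D}(V_0)^\times\to k_0^\times$. The normalization in the next
proof follows \cite[Section~3]{Che26a}.

\begin{lemma}\label{lem:t}
Put $J_V=J(\End_{\OO D}(V))$. To each $a\in\Gamma$ one can assign an
$a$-semilinear bijection $t_a$ of $V$, determined up to a factor in
$1+J_V$, such that
\[
 t_au={}^au\,t_a\quad(u\in D),\qquad t_at_{a'}\in t_{aa'}(1+J_V).
\]
One may take $t_u=u$ if $u\in D$, and $t_x=1$ if $x\in C_A(D)$.
\end{lemma}

\begin{proof}
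Write $k\otimes V=k\otimes_{k_0}V_0$ with $k_0$ finite. By the
Noether--Deuring theorem, $V_0$ is $\Gamma$-stable. Let $\tau_a$ be a
semilinear operator realizing $a$ on $V_0$. Since $\Phi$ fixes scalars,
$\Phi(\tau_a)$ is an $a$-semilinear bijection of $k_0$. Rescale $\tau_a$
so that $\Phi(\tau_a)$ is the action of $a$ on $k_0$. This determines
$\tau_a$ modulo the radical of $\End_{k_0D}(V_0)$, and makes
$a\mapsto\tau_a$ multiplicative modulo that radical. For $u\in D$, the
element $\Phi(u)\in k_0^\times$ has $p$-power order and is therefore $1$.
Extend $\tau_a$ semilinearly to $k\otimes V$ and lift it to $V$. A lift
exists because $V$ is $\Gamma$-stable and $\End_\OO(V)$ is a permutation
module.
\end{proof}

\subsection{The multiplicity module}

Let $\NN=N_{G\times I}(\Delta D)=(C\times C)\Delta I$. For an
$\OO[G\times I]$-lattice $U$, let $\MM(U)$ be the quotient of
$\Hom_{\Delta D}(V,U)$ by the maps that are not split injective. Its
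dimension over $k$ is the multiplicity of $V$ in $U_{\Delta D}$. By
Lemma~\ref{lem:t}, the rule $f\mapsto(g,h)ft_h^{-1}$ makes $\MM(U)$ a
$k[\NN/\Delta D]$-module. Puig's correspondence \cite[\S26]{The95} says
that $U\mapsto\MM(U)$ is a bijection, on isomorphism classes, from the
indecomposable lattices with vertex $\Delta D$ and source $V$ to the
indecomposable projective $k[\NN/\Delta D]$-modules.

Relative traces from proper subgroups of $D$ yield no split injections.
Hence the left action of $(\OO G)^D$ and the right action of $(\OO I)^D$
on $\MM(U)$ factor through $\Br_D$.

The matrix algebra
\[
 \Sigma=kCe/J(kCe)
\]
is a $k[\NN/\Delta D]$-module under $(g,h)s=gsh^{-1}$, and is simple for
$C\times C$. The group $\Gamma$ acts on it naturally.

\begin{proposition}\label{prop:bimodule}
The isomorphism \eqref{eq:inertial} can be chosen so that the Morita
bimodule
\[
 M=\OO Gi\otimes_B(V\otimes_\OO i_0\OO I)
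\]
has vertex $\Delta D$ and source $V$, and $\MM(M)$ has head $\Sigma$.
\end{proposition}

\begin{proof}
Start with any isomorphism. The bimodule $B$ is a summand of
$B\otimes_{\OO D}B$, so the indecomposable lattice $M$ is a summand of
$\OO G\otimes_{\OO D}(V\otimes\OO I)=\Ind_{\Delta D}^{G\times I}V$.
Moreover $iMi_0\cong V\otimes B_0$, and $B_0$ is a permutation
$\Delta D$-module with $|Z(D)|$ fixed points. Thus $M$ has vertex
$\Delta D$ and source $V$, and
\[
 \dim i_0\MM(M)i_0=\dim\MM(iMi_0)=|Z(D)|.
\]
In particular, $e$ acts as the identity on both sides of the
indecomposable module $\MM(M)$. The head of $\MM(M)$ therefore lies over
the simple $k[C\times C]$-module $\Sigma$, and by Clifford theory it is
$\Sigma\otimes\rho$ for a simple $kE$-module $\rho$.

The module $i_0\MM(M)i_0$ is projective over $1\times Z(D)$, hence free
of rank one. Its quotient $i_0(\Sigma\otimes\rho)i_0$ has dimension
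$\dim\rho$, and $Z(D)$ acts trivially on it. So $\dim\rho=1$. Lift $\rho$
to a linear character of $I$, and tensor $M$ with $1\times\rho^{-1}$.
The head becomes $\Sigma$. This twist amounts to composing
\eqref{eq:inertial} with an automorphism of $B_0$ that fixes $D$.
\end{proof}

From now on, \eqref{eq:inertial} is always chosen in this way, and we fix
a surjection $\MM(M)\to\Sigma$.

\subsection{Operators on the bimodule}

Put $J_b=J(Z(\OO Gb))$.

\begin{proposition}\label{prop:T}
For each $a\in\Gamma$ there is an $a$-semilinear bijection $T_a$ of $M$
such that
\[
 T_a(gmh)={}^ag\,T_a(m)\,{}^ah\qquad(g\in G,\ h\in I),
\]
and such that $f\mapsto T_aft_a^{-1}$ induces the natural action of $a$
on $\Sigma$. We have $T_aT_{a'}\in(1+J_b)T_{aa'}$, and we can arrange
that $T_1=1$ and
\begin{equation}\label{eq:T-cosets}
 T_{hxa}(m)=hT_a(m)h^{-1}\qquad(h\in I,\ x\in C_A(G)).
\end{equation}
The bijection $\chi\mapsto\chi^\flat$ is $\Gamma$-equivariant and
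preserves central characters on $Z(G)$.
\end{proposition}

\begin{proof}
The twisted lattice ${}^aM$ has vertex $\Delta D$ and source
${}^aV\cong V$. By the multiplicativity in Lemma~\ref{lem:t}, the
operator $t_a$ identifies $\MM({}^aM)$ with ${}^a\MM(M)$. This module has
head ${}^a\Sigma\cong\Sigma$. Puig's correspondence gives ${}^aM\cong M$,
and hence an operator $T_a$ with the first property. By Schur's lemma, it
induces on $\Sigma$ a scalar multiple of the natural action, and we
rescale it.

The endomorphism ring of $M$ is $Z(\OO Gb)$, which acts on $\Sigma$
through its residue field. So the rescaled operator is unique up to
$1+J_b$, and the product formula follows. The map $m\mapsto hmh^{-1}$ is
a valid choice of $T_h$ for $h\in I$, and the identity is a valid choice
of $T_x$ for $x\in C_A(G)$.

These choices are compatible, because $I\cap C_A(G)=Z(G)$ and
$\Delta Z(G)$ acts trivially on $M$. Indeed, $\Delta Z$ acts trivially on
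$\Ind_{\Delta D}^{G\times I}V$, and a $p'$-element of $\Delta Z(G)$ acts
on $M$ by a scalar that can be read off $\Sigma$. Thus we may choose
$T_a$ on coset representatives and define the rest by
\eqref{eq:T-cosets}. The last assertion follows from
$K\otimes M\cong\bigoplus_\chi\Hom_K(S_{\chi^\flat},S_\chi)$.
\end{proof}

\section{The obstruction at \texorpdfstring{$p$}{p}}
\label{sec:obstruction}

We now study the class of $\chi\times\overline{\chi^\flat}$ on a subgroup
of $\Gamma$ that plays the role of a Sylow subgroup. We show that the
class is independent of $\chi$, and then choose $V$ so that it vanishes.

\subsection{A defect group with Galois action}

\begin{lemma}\label{lem:P}
There is a subgroup $P\leq\Gamma$ with the following properties, where
$Y=P\cap C_A(G)$.
\begin{enumerate}
\item The index $|\Gamma:IP|$ is finite and prime to $p$. The group
$P\cap A$ is a $p$-group, $P\cap I=D$ and $P\cap IC_A(G)=DY$. The actions
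of $P$ on $\Irr(G)$, $\Irr(I)$ and $\Irr(D)$ factor through finite
$p$-groups.
\item If $D\leq P'\leq P$ and $R=P'\cap A$, there is a $P'$-invariant
block $f_R$ of $kC_G(R)$ with $\Br_R(e)f_R=f_R$.
\item There is a semilinear $\OO[C\rtimes P]$-lattice $\Pi$ on which the
subgroup $DY$ of $P$ acts trivially, and whose restriction to $C$ is
$(\OO Ci_0)^m$ with $p\nmid m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\sigma\in\WW$ of infinite order fixing the $|A|$-th roots of
unity. It is central in $\Gamma$. Let $\mathbf S$ be the preimage of a
Sylow $p$-subgroup of the finite group $\Gamma/I\langle\sigma\rangle$,
and let $\mathbf S_1$ be the kernel of its action on $k$. Then
$\mathbf S_1/I$ is a finite $p$-group and
$\mathbf S/\mathbf S_1\cong\ZZ$. Thus $e$ is a block of $k\mathbf S_1$,
and a defect group $P_1$ of this block satisfies $IP_1=\mathbf S_1$ and
$I\cap P_1=D$; see \cite[Chapter~9]{Nav98}.

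Choose a primitive idempotent $j\in(\OO_0Ce)^{P_1}$ with
$\Br_{P_1}(j)\neq0$. Since $C_I(P_1)=C_C(P_1)$, the local points of $P_1$
on $\OO_0Ce$ and on $kIe$ correspond naturally. The defect pointed groups
of the $\mathbf S_1$-algebra $kIe$ are conjugate \cite[\S18]{The95}. By
the Frattini argument, some $\varphi\in\mathbf S$ generating
$\mathbf S/\mathbf S_1$ normalizes $P_1$ and satisfies
\[
 {}^\varphi j=w^{-1}jw\quad\text{for some }
 w\in\bigl((\OO_0Ce)^{P_1}\bigr)^\times.
\]
Replace $\varphi$ by a power with exponent prime to $p$, and adjust $w$,
so that its image in $\Gamma/\langle\sigma\rangle$ is a $p$-element. Put
$P=P_1\rtimes\langle\varphi\rangle$.

The group $\mathbf S_1\cap C_A(G)$ is a central extension of a $p$-group
by $Z(G)$. Its Sylow $p$-subgroup is therefore normal in $\mathbf S_1$,
lies in $P_1$, and equals $Y$. This gives $P\cap IC_A(G)=DY$. The rest of
(i) is clear from the construction.

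In (ii) we have $D\leq R\leq P_1$, so $C_C(R)=C_G(R)$. By
\cite[Theorem~1.8]{BP80}, the idempotent $\Br_R(j)$ lies in a single
block $f_R$ of $kC_G(R)$. This block is $P'$-invariant because the point
of $j$ is.

For (iii), take $\Pi=\OO Cj$. Let $P_1$ act through its action on
$\OO C$, and let $\varphi$ act by $\pi\mapsto{}^\varphi\pi\,w^{-1}$. Write
$\Pi\cong(\OO Ci_0)^m$ as a $C$-module. The block $e$ of $kCP_1$ has
defect group $P_1$, and $C\cap P_1=Z(D)$. By Green's indecomposability
theorem, $j$ remains primitive in $(kCP_1)^{P_1}$. Thus $j\,kCP_1\,j$ is
a source algebra, of dimension $m^2|Z(D)|\,|CP_1:C|=m^2|P_1|$. The
dimension of a source algebra, divided by the order of the defect group,
is prime to $p$ \cite[\S44]{The95}. Hence $p\nmid m$.
\end{proof}

Throughout this section, $P'$ denotes a subgroup of finite index in $P$
containing $DY$, and
\[
 \hh(P')=H^2(P'/DY,K^\times)\otimes\Zp.
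\]
Let $L$ be a direct product of groups each equal to $G$, $I$ or $D$. Let
$\theta\in\Irr(L)$ be $P'$-invariant and trivial on $\Delta Z$. Since
$\Delta Y$ centralizes $L$ and meets it in $\Delta Z$, we may extend
$\theta$ to $L\Delta Y$ trivially on $\Delta Y$. Applying
Subsection~\ref{sub:classes} to $L\Delta Y\nrm L\Delta P'$ gives a class
$[\theta]\in\hh(P')$. It is compatible with restriction to smaller $P'$
and does not depend on the order of the factors. Tensor products, duals
and the conjugation action on $\End_K(S_\theta)$ give
\begin{equation}\label{eq:additive}
 [\theta_1\times\theta_2]=[\theta_1]+[\theta_2],\qquad
 [\bar\theta]=-[\theta],\qquad[\theta\times\bar\theta]=0.
\end{equation}
The last identity holds even if $\theta$ is not trivial on $\Delta Z$.

If $\lambda$ is a $P'$-invariant linear character of $D/Z$, then up to
sign $[\lambda]$ is the image under $\lambda$ of the class of the group
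extension $P'/Y$ of $P'/DY$. So $\lambda\mapsto[\lambda]$ is a
homomorphism, and the projection formula gives
\begin{equation}\label{eq:cor}
 \cores_{P'}^P[\lambda]=\Bigl[\prod_{x\in P/P'}{}^x\lambda\Bigr].
\end{equation}

\subsection{Linking two characters}

The next result carries information from one height to another.

\begin{proposition}\label{prop:link}
Let $(N,b_N)$ be $(G,b)$ or $(I,e)$. Suppose that
$\chi_1,\chi_2\in\Irr(b_N)$ and $\psi\in\Irr(D)$ are $P'$-invariant, and
that $\langle\psi*\chi_1,\chi_2\rangle$ is a unit of $\Zp$. Then
$\chi_2\times\bar\chi_1\times\bar\psi$ is trivial on $\Delta Z$, and its
class in $\hh(P')$ is zero.
\end{proposition}

\begin{proof}
Put $R=P'\cap A$ and
\[
 L=N\times N\times D,\qquad X=L\Delta P',\qquad
 X_0=L\Delta R,\qquad Q=D^3\Delta R.
\]
Let ${}^\circ$ be the antipode of a group algebra, and put
$\beta=b_N\otimes b_N^\circ\otimes1$. Since $X_0/L$ is a $p$-group,
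$\beta$ is a block of both $L$ and $X_0$. For the same reason, if $S$ is
a $p$-subgroup of $X_0$, the blocks of $C_{X_0}(S)$ are the orbit sums
$\tilde F$ of the blocks $F$ of $C_L(S)$.

\emph{Brauer pairs.} The block $F_Q=f_R\otimes f_R^\circ\otimes1$ of
$kC_L(Q)$ is $P'$-invariant. From $\Br_D(b_N)e=e$ and $\Br_R(e)f_R=f_R$
we get $\Br_Q(\beta)F_Q=F_Q$. As $|Q|=|D|^3|X_0:L|$, the pair
$(Q,\tilde F_Q)$ is a maximal $\beta$-Brauer pair of $X_0$.

Choose a primitive idempotent $\ell\in(\OO L)^Q$ with
$\Br_Q(\ell)F_Q\neq0$. For $S\leq Q$, the idempotent $\Br_S(\ell)$ lies
in a single block $F_S$ of $kC_L(S)$ \cite[Theorem~1.8]{BP80}. Taking a
local primitive summand of $\ell$ in $(\OO X_0)^Q$ shows that
$(S,\tilde F_S)\leq(Q,\tilde F_Q)$. Taking one in $(\OO L)^{D^3}$ shows
that $(S,F_S)\leq(D^3,F_{D^3})$ in $L$ whenever $S\leq D^3$. Also
$F_{D^3}=e\otimes e^\circ\otimes1$, because the Brauer image at $Q$ of
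this idempotent acts as the identity on $F_Q$. Finally, if $u\in D^3$ and
$y\in\Delta Y$, then $C_L(uy)=C_L(u)$ and $F_{uy}=F_u$.

\emph{An invariant virtual character.} The group $X$ acts semilinearly on
$\End_K(S_{\chi_1})$: the first two factors of $L$ act by left and right
multiplication, the third acts trivially, and $\Delta P'$ acts by
conjugation. Let $\xi$ be the resulting character of $X_0$. Likewise
$D^3\Delta P'$ acts on $\End_K(S_\psi)$, now with the first and third
factors acting by multiplication. Let $\eta$ be the resulting character
of $Q$. Both characters are $P'$-invariant and have $\Delta Y$ in their
kernels, and
\[
 \xi_L=\chi_1\times\bar\chi_1\times1,\qquad
 \eta_{D^3}=\psi\times1\times\bar\psi.
\]
By Lemma~\ref{lem:star}, $\Xi=\eta*\xi$ lies in $\Zp\Irr(X_0)$. It is
$X$-invariant, since $\Delta P'$ fixes $\eta$, $\xi$ and
$(Q,\tilde F_Q)$.

\emph{Restriction to $L\Delta Y$.} Let $u\in D^3$ and $y\in\Delta Y$. An
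element $v\in Q$ is fused to $uy$ exactly when $(v,F_v)$ is
$X_0$-conjugate to $(uy,F_u)$. Now $X_0=QL$, the group $L$ centralizes
$y$, and $Q\cap L=D^3$. So these elements $v$ are the $Q$-conjugates of
the elements $u'y$ with $u'$ fused to $u$ in $L$. They form the orbit of
$uy$ under the group $(I\times I\times D)Q$. Since $\eta$ is a class
function on $Q$ and is constant on $\Delta Y$-cosets, averaging over this
group gives
\[
 \eta^\natural(uy)=(\eta_{D^3})^\natural(u),
\]
where the right side is formed in $L$.

Every $\beta$-Brauer element of $L$ is $L$-conjugate to some $(u,F_u)$.
Hence $\eta^\natural(uy,\tilde F)=(\eta_{D^3})^\natural(u,F)$ for all
$\beta$-Brauer elements $(u,F)$ of $L$. Substitute this in
\eqref{eq:star}, and use $\xi(uysF)=\xi(usF)$. We obtain, for $g\in L$
and $y\in\Delta Y$,
\[
 \Xi(gy)=(\eta_{D^3}*\xi_L)(g)
 =\bigl((\psi*\chi_1)\times\bar\chi_1\times\bar\psi\bigr)(g).
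\]
Thus all constituents of $\Xi_{L\Delta Y}$ are trivial on $\Delta Y$, and
the extension of $\chi_2\times\bar\chi_1\times\bar\psi$ occurs with
multiplicity $\langle\psi*\chi_1,\chi_2\rangle$. Now apply
Lemma~\ref{lem:multiplicity}.
\end{proof}

For an admissible $V$ and a $P'$-invariant $\chi\in\Irr(b)$,
Proposition~\ref{prop:T} allows us to define
\[
 o_V(\chi)=[\chi\times\overline{\chi^\flat}]\in\hh(P').
\]

\begin{proposition}\label{prop:constant}
The class $o_V(\chi)\in\hh(P')$ is the same for all $P'$-invariant
$\chi\in\Irr(b)$.
\end{proposition}

\begin{proof}
Call two $P'$-invariant characters $\chi_1,\chi_2$ \emph{linked} if
$\langle\psi*\chi_1,\chi_2\rangle$ is a unit for some $P'$-invariant
$\psi\in\Irr(D)$. In that case Lemma~\ref{lem:pairing} lets us apply
Proposition~\ref{prop:link} to both $G$ and $I$, with the same $\psi$.
Subtracting the two conclusions and using \eqref{eq:additive} gives
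$o_V(\chi_1)=o_V(\chi_2)$.

Let $\chi$ be $P'$-invariant. The constituents of $\hat\chi_D$, which is
the character of $D$ on $i_0S_{\chi^\flat}$, form one $E$-orbit. This
orbit is $P'$-stable and has size prime to $p$, so it contains a
$P'$-invariant $\psi$. By \eqref{eq:regular} and Lemma~\ref{lem:pairing},
\[
 \sum_{\chi_1\in\cS_V}\hat\chi_1(1)\langle\psi*\chi_1,\chi\rangle
 =\langle\psi^\natural,\hat\chi_D\rangle=\langle\psi,\hat\chi_D\rangle.
\]
The right side divides $|\hat E|$, so it is prime to $p$. The summands on
the left lie in $\Zp$ and are constant on $P'$-orbits. As $P'$ acts
through a $p$-group, some $P'$-invariant $\chi_1\in\cS_V$ is linked to
$\chi$.

Now let $\chi_1,\chi_2\in\cS_V$ be $P'$-invariant. Apply
Lemma~\ref{lem:pairing} to the regular character of $D$. The coset of $D$
in $\hat L$ given by an element over $y\in E$ contains $|D:C_D(y)|$
$p$-regular elements, so
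\[
 \sum_{\psi\in\Irr(D)}\psi(1)\langle\psi*\chi_1,\chi_2\rangle
 =\frac1{|E|}\sum_{y\in E}|D:C_D(y)|\,
   (\hat\chi_1\overline{\hat\chi_2})(y).
\]
Since $E$ acts faithfully on $D$, the right side is congruent modulo
$\pp$ to the unit $\hat\chi_1(1)\hat\chi_2(1)/|E|$. The same orbit
argument shows that $\chi_1$ and $\chi_2$ are linked.
\end{proof}

By \eqref{eq:regular}, some $\chi_0\in\cS_V$ is $P$-invariant. Put
$o_V=o_V(\chi_0)\in\hh(P)$. The proposition gives
\begin{equation}\label{eq:res}
 o_V(\chi)=\res^P_{P_\chi}o_V\qquad(\chi\in\Irr(b)).
\end{equation}

\subsection{The determinant normalization}

Determinants are used to normalize lifts in \cite{Che26a} as well. Here
they determine the correct source. For an irreducible character $\chi$ of
$G$ or $I$, let $\delta_\chi$ be the determinant of $D$ on $i_0S_\chi$.
With $V_1$ as in Lemma~\ref{lem:admissible}, put
\[
 \delta=\prod_{\chi\in\cS_{V_1}}\delta_\chi^{\hat\chi(1)}.
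\]

\begin{theorem}\label{thm:vanishing}
We have $\delta^2=1$, and $\delta=1$ if $p$ is odd. The lattice
$V=V_1\otimes\delta$ is admissible, and $o_V=0$.
\end{theorem}

\begin{proof}
All $\Gamma$-conjugates of $i_0$ are conjugate in $\OO C$, and $\Gamma$
permutes $\cS_{V_1}$ preserving $\hat\chi(1)$. So $\delta$ is
$\Gamma$-invariant. It is trivial on $Z$, since the characters in
$\cS_{V_1}$ are. Hence $V$ is admissible. The torsion subgroup of $\WW$
lies in $\Gamma$, so the values of $\delta$ are roots of unity of
$p$-power order in $\OO_0$. This proves the first assertion.

Let $\chi$ be an irreducible character of $G$ or $I$ that is trivial on
$Z$, and let $s_x$, for $x\in P_\chi$, be the operators defining
$[\chi]$. The operators $f\mapsto s_xfx^{-1}$ on $\Hom_C(\Pi,S_\chi)$
multiply with the same cocycle. On this space $Y$ acts trivially, and $D$
acts as on $(i_0S_\chi)^m$. Taking determinants and cancelling $m$, we
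get
\begin{equation}\label{eq:det}
 \chi(i_0)\,[\chi]=[\delta_\chi]\qquad\text{in }\hh(P_\chi).
\end{equation}
If $U$ is any admissible lattice and $\chi\in\cS_U$, then
$\chi^\flat(i_0)$ is prime to $p$ and $\delta_{\chi^\flat}=1$. So
\eqref{eq:det} gives $[\chi^\flat]=0$, and
\begin{equation}\label{eq:oS}
 o_U(\chi)=[\chi]\qquad(\chi\in\cS_U).
\end{equation}

For $\chi\in\cS_{V_1}$, equations \eqref{eq:res}--\eqref{eq:oS} give
$\chi(i_0)\res^P_{P_\chi}o_{V_1}=[\delta_\chi]$. Corestrict to $P$,
multiply by $\hat\chi(1)$, and sum over the $P$-orbits in $\cS_{V_1}$. By
\eqref{eq:cor},
\[
 d\cdot o_{V_1}=[\delta],\qquad\text{where }
 d=\sum_{\chi\in\cS_{V_1}}\hat\chi(1)\chi(i_0).
\]
Since $\Br_D(bi_0-i)=0$, we have
$\chi(i_0)\equiv\chi(i)=\hat\chi(1)\rk V_1\pmod p$. Thus
$d\equiv|E|\rk V_1\not\equiv0\pmod p$. In view of the first assertion,
$o_{V_1}=[\delta]$.

Let $\chi_0\in\cS_{V_1}$ be $P$-invariant, and put
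$\chi_1=\delta*\chi_0$. By Lemma~\ref{lem:pairing}, $\chi_1$ is
irreducible, and it is $P$-invariant. By \eqref{eq:star-source}, the
function $u\mapsto\chi_1(ui)=\delta(u)\chi_0(ui)$ is a multiple of
$\tr_V$, so $\chi_1\in\cS_V$. Proposition~\ref{prop:link} with
$\psi=\delta$, together with \eqref{eq:oS}, now gives
\[
 o_V=[\chi_1]=[\chi_0]+[\delta]=2[\delta]=0.\qedhere
\]
\end{proof}

\begin{remark}
The sign $\delta$ is needed. Take $p=2$, let $N$ be extraspecial of order
$27$ and exponent $3$, and let $C_4\leq\mathrm{SL}_2(3)$ act on it. Put
$A=N\rtimes C_4$ and $G=N\rtimes\langle u\rangle$, where $u$ is the
involution of $C_4$. A faithful $\theta\in\Irr(N)$ has two extensions
$\chi_\pm$ to $G$, with $\chi_\pm(u)=\pm1$, and they form a nilpotent
block. Here $V_1=\OO$ and $\cS_{V_1}=\{\chi_+\}$. The character
$\chi_+^\flat$ has a $2$-rational extension to $N_A(D)$, but $\chi_+$ has
no $2$-rational extension to $A$. The character $\delta$ is nontrivial
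and replaces $\chi_+$ by $\chi_-$, which has one.
\end{remark}

\section{Mixed comparison functions}\label{sec:mixed}

From now on $V=V_1\otimes\delta$. Fix $\chi\in\Irr(b)$, and put
\[
 \Lambda=\Gamma_\chi\cap A,\qquad
 M_\chi=\Hom_K(S_{\chi^\flat},S_\chi)\subseteq K\otimes M.
\]
We first extend $M_\chi$ without changing the operators $T_x$ modulo
$\pp$. We then read off a pair of projective representations.

\subsection{An invariant extension}

\begin{proposition}\label{prop:extension}
There is a function $f:\Lambda/IC_A(G)\to1+\pp$ with $f(1)=1$ such that
the operators $f(x)^{-1}T_x$ extend $M_\chi$ to a representation of
$(G\times I)\Delta\Lambda$ whose character $\Theta$ is
$\Gamma_\chi$-invariant.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:T}, the operators $T_a$ with $a\in\Gamma_\chi$
act on $M_\chi$ with a cocycle $\alpha$ of $\Gamma_\chi/IC_A(G)$ that has
values in $1+\pp$. We claim that its class in
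$H^2(\Gamma_\chi/IC_A(G),K^\times)$ has finite order prime to $p$.

For this we may replace $\chi$ by a $\Gamma$-conjugate. Choose one whose
$P$-orbit is smallest. Then $|P:P_\chi|$ divides $|\Gamma:\Gamma_\chi|$,
so $|\Gamma_\chi:IP_\chi|$ is prime to $p$. By Lemma~\ref{lem:P}(i), the
group $P_\chi/DY$ embeds in $\Gamma_\chi/IC_A(G)$ with index prime to
$p$. The restriction of $\alpha$ to it represents $o_V(\chi)$, which is
zero by \eqref{eq:res} and Theorem~\ref{thm:vanishing}. Corestriction
proves the claim.

Thus $\alpha(a,a')^r=g(a)\,{}^ag(a')\,g(aa')^{-1}$ for some $r$ prime to
$p$ and some function $g:\Gamma_\chi/IC_A(G)\to K^\times$. The valuation
of $g$ is a homomorphism to $\ZZ$, so $g$ takes unit values on the finite
group $\Lambda$. For $x\in\Lambda$, let $f(x)$ be the unique $r$-th root
in $1+\pp$ of the $(1+\pp)$-component of $g(x)$. Then
$\alpha(x,x')=f(x)f(x')f(xx')^{-1}$ on $\Lambda$, and we obtain a
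representation.

For $a\in\Gamma_\chi$ and $x\in\Lambda$, write $x'=axa^{-1}$. Then
$T_aT_xT_a^{-1}=\kappa T_{x'}$ on $M_\chi$, where
$\kappa=\alpha(a,x)/\alpha(x',a)\in1+\pp$. We have
$\kappa^r={}^ag(x)/g(x')$, and therefore $\kappa={}^af(x)/f(x')$. So
$T_a$ conjugates $f(x)^{-1}T_x$ to $f(x')^{-1}T_{x'}$, and $\Theta$ is
invariant.
\end{proof}

\subsection{Associated projective representations}

Let $c$ be the Brauer correspondent of $b$ in $H$. Induction is a
height-preserving bijection $\Irr(e)\to\Irr(c)$
\cite[Theorem~9.14]{Nav98}. Define
\[
 \chi'=\Ind_I^H\chi^\flat.
\]
By the Frattini argument, $(N_A(D)\times\WW)_b=H\Gamma$, and this group
is also the stabilizer of $c$. Hence $\chi\mapsto\chi'$ is a
height-preserving bijection $\Irr(b)\to\Irr(c)$ that is equivariant under
$(N_A(D)\times\HH)_b$. In particular,
\begin{equation}\label{eq:stabilizers}
 (N_A(D)\times\HH)_\chi=(N_A(D)\times\HH)_{\chi'},\qquad
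 A_\chi=G\Lambda,\qquad N_A(D)_{\chi'}=H\Lambda.
\end{equation}

If $\PP'$ is a projective representation of $H\Lambda$ associated with
$\chi'$, then $\PP'(\Lambda)$ preserves the image of $\PP'(e)$. We write
$\PP^\flat$ for the projective representation of $\Lambda$ on this image.
It is associated with $\chi^\flat$ and has the same factor set as $\PP'$.
Below, scalars are extended to an algebraic closure of $K$ when
necessary.

\begin{proposition}\label{prop:pair}
There are projective representations $\PP$ of $A_\chi$ and $\PP'$ of
$H\Lambda$, associated with $\chi$ and $\chi'$, that satisfy conditions
\textup{(ii)} and \textup{(iii)} of Definition~\ref{def:relation} and
\begin{equation}\label{eq:pair}
 T_x(m)=f(x)\,\PP(x)\,m\,\PP^\flat(x)^{-1}
 \qquad(x\in\Lambda,\ m\in M_\chi).
\end{equation}
\end{proposition}

\begin{proof}
Choose $\PP$ and $\PP'$ over $\Qab$, with factor sets taking values in
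roots of unity. By Schur's lemma, the two sides of \eqref{eq:pair} differ
by a scalar depending only on $xI$. The character $\Theta$ has values in
$\Qab$. It does not vanish identically on any coset of $G\times I$,
because its restriction to $G\times I$ is irreducible. Comparing traces
shows that the scalars lie in $\Qab$, and we absorb them into $\PP'$.

Now \eqref{eq:pair} holds. Since $x\mapsto f(x)^{-1}T_x$ is
multiplicative, the factor sets of $\PP$ and $\PP'$ agree. For
$x\in C_A(G)$ we have $T_x=1$ and $f(x)=1$, so $\PP(x)$ and $\PP'(x)$ are
the same scalar.

For $(x,y)\in(G\times I)\Delta\Lambda$, we have
$\Theta(x,y)=\tr\PP(x)\,\tr(\PP^\flat(y)^{-1})$. Let
$a\in(N_A(D)\times\HH)_\chi$ fix $e$. The comparison function of
$\PP^\flat$ for $a$ is the restriction of the comparison function
$\mu'_a$ of $\PP'$. Hence
\[
 {}^a\Theta(x,y)=\mu_a(x)\mu'_a(y)^{-1}\Theta(x,y).
\]
As $\Theta$ is invariant and does not vanish on any coset, $\mu_a$ and
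$\mu'_a$ agree. A general element of $(N_A(D)\times\HH)_\chi$ differs
from such an $a$ by an element of $H$, which changes neither function.
\end{proof}

\section{Block compatibility}\label{sec:blocks}

We verify the block condition for the same pair $\PP,\PP'$. The argument
works directly on the bimodule, so it does not depend on the height of
$\chi$. Congruences are taken modulo the maximal ideal of the valuation
ring of the algebraic closure of $K$.

\subsection{Scalars of homogeneous elements}

Let $x\in\Lambda$, and let $z\in\OO Gx$ commute with $G$. Let $z'$ be the
part of $z$ supported on $C_A(D)$. Then $z'\in\OO Hx$ commutes with $H$.
The linear extensions of $\PP$ and $\PP'$ send $z$ and $z'$ to scalars,
which we call $\lambda(z)$ and $\lambda'(z')$. If $r$ is the order of
$x$, then $z^r\in Z(\OO G)$, and $\lambda(z)^r$ is a root of unity times
$\omega_\chi(z^r)$, where $\omega_\chi$ is the central character. So
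$\lambda(z)$ is integral, and likewise $\lambda'(z')$.

\begin{lemma}\label{lem:congruence}
We have $\lambda(z)\equiv\lambda'(z')$.
\end{lemma}

\begin{proof}
Put $y=z'e=ez'e$. This element commutes with $I$, is supported on
$Ix\cap C_A(D)$, and satisfies $\PP^\flat(y)=\lambda'(z')$.

Suppose first that $Ix\cap C_A(D)$ is empty. Then $y=0$ and
$\lambda'(z')=0$. Also $\Br_D(z^r)e=(\Br_D(z)e)^r=0$, so $z^rb\in J_b$
and $\lambda(z)\equiv0$.

Otherwise we may assume that $x\in C_A(D)$. Define a map $\phi:M\to M$ by
\[
 \phi(m)=zx^{-1}\,T_x(m)-m\,yx^{-1}.
\]
Then $\phi(gmh)=g\,\phi(m)\,{}^xh$ for $g\in G$ and $h\in I$. Thus $\phi$
commutes with $\Delta D$, and $\phi^r$ is multiplication by an element of
$Z(\OO Gb)$. We may take $t_x=1$. By Proposition~\ref{prop:T}, the map
induced by $\phi$ on $\Sigma$ sends the class of $s\in kCe$ to the class
of
\[
 \Br_D(z)x^{-1}\cdot xsx^{-1}-s\Br_D(z)x^{-1}.
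\]
This is zero, since $\Br_D(z)$ commutes with $C$. Hence $\phi^r\in J_b$.
On the other hand, \eqref{eq:pair} shows that
\[
 \phi(m)=\bigl(f(x)\lambda(z)-\lambda'(z')\bigr)\,m\,\PP^\flat(x)^{-1}
 \qquad(m\in M_\chi),
\]
and $\PP^\flat(x)^r$ is a root of unity. Therefore
$f(x)\lambda(z)\equiv\lambda'(z')$. As $f(x)\equiv1$, the lemma follows.
\end{proof}

\subsection{All intermediate groups}

\begin{theorem}\label{thm:blocks}
The pair $\PP,\PP'$ satisfies condition \textup{(iv)} of
Definition~\ref{def:relation}.
\end{theorem}

\begin{proof}
The blocks $b$ and $c$ have defect group $D$, and $N_G(D)=H$. Let
$G\leq W\leq A_\chi$, and let $\mathcal Q$ be as in the definition. We may
take its matrices to be integral, since it lifts to a representation of a
finite group. Put $\xi=\tr(\mathcal Q\otimes\PP_W)$ and
$\xi'=\tr(\mathcal Q\otimes\PP'_{N_W(D)})$.

Write $z\in Z(\OO W)$ as $\sum_xz_x$ with $z_x\in\OO Gx$, where $x$ runs
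over a transversal for $W/G$ in $\Lambda$. Each $z_x$ commutes with $G$,
and $z'=\sum_xz_x'$ lifts $\Br_D(z)$. By Lemma~\ref{lem:congruence},
\[
 \omega_\xi(z)\cdot1=\sum_x\lambda(z_x)\mathcal Q(x)
 \equiv\sum_x\lambda'(z'_x)\mathcal Q(x)=\omega_{\xi'}(z')\cdot1.
\]
So the central character of $\bl(\xi)$ is the composite of $\Br_D$ with
that of $\bl(\xi')$. By \cite[Theorem~4.14]{Nav98}, the block
$\bl(\xi')^W$ is defined and equals $\bl(\xi)$.
\end{proof}

\section{Proof of the main theorem and consequences}
\label{sec:completion}

\subsection{Assembling the blocks}

\begin{proof}[Proof of Theorem~A]
The group $N_A(D)\times\HH$ permutes $\mathcal B$ and $\mathcal B'$
compatibly with the Brauer correspondence. Choose one block $b$ in each
orbit on $\mathcal B$. Section~\ref{sec:mixed} provides a
height-preserving bijection $\chi\mapsto\chi'$ from $\Irr(b)$ to
$\Irr(c)$, equivariant under the whole stabilizer of $b$. Hence
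$\Omega({}^a\chi)={}^a\chi'$, for $a\in N_A(D)\times\HH$, is a
well-defined equivariant bijection
$\Irr(\mathcal B)\to\Irr(\mathcal B')$.

Let $\chi\in\Irr(b)$. Every block in the Galois orbit of $b$ has defect
group $D$, so the Frattini argument gives
$A_{\chi^\HH}=G\,N_A(D)_{\chi^\HH}$. Together with
\eqref{eq:stabilizers} and $C_A(G)\leq N_A(D)$, this is condition (i) of
Definition~\ref{def:relation}. Proposition~\ref{prop:pair} and
Theorem~\ref{thm:blocks} give conditions (ii)--(iv) for one pair
$\PP,\PP'$. Applying $a$ to this pair gives the relation for ${}^a\chi$.
\end{proof}

\subsection{Nilpotent blocks and the DGN correspondence}

\begin{proof}[Proof of Corollary~B]
A block covering a nilpotent block of a normal subgroup of $p$-power
index is nilpotent \cite{Cab87,KP90}, and nilpotent blocks are inertial
\cite{Pui88}. This proves (i).

In (ii), let $Z_0\leq Z(G)$ be the defect group of $b_0$, and let
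$\lambda\in\Irr(Z_0)$ lie under $\theta$. The block $b_0$ is
$G$-invariant, and $\theta$ is its only irreducible character over
$\lambda$. So $\Irr(G\mid\theta)$ is the set of characters of $b$ over
$\lambda$.

The Brauer correspondent $c$ of $b$ covers a unique block of $N_N(D)$.
This block has defect group $Z_0$, and $\phi$ is its only irreducible
character over $\lambda$; see \cite[Section~5]{NS14} or
\cite[Section~2]{Che26a}. So $\Irr(N_G(D)\mid\phi)$ is the set of
characters of $c$ over $\lambda$. Since $\Omega$ preserves central
characters on $Z(G)$, it matches the two sets. Equivariance gives the
statement for every $\gamma$.
\end{proof}

A block of a normal subgroup that is covered by a nilpotent block need
not be nilpotent, but it is inertial \cite{Pui11}. Theorem~A therefore
has the following consequence too.

\begin{corollary}
Let $b$ be a block of $G$ that is covered by a nilpotent block of some
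finite group containing $G$ as a normal subgroup. Then the conclusion of
Theorem~A holds for $b$, for every finite group $A$ with $G\nrm A$.
\end{corollary}

\subsection{What remains open}

Some hypothesis on the block is necessary for a bijection in all heights.
For $p=2$, the only block of $\GL_2(3)$ has eight irreducible characters,
while its Brauer correspondent, the group algebra of the semidihedral
group of order $16$, has seven. For height-zero characters, the
conclusion of Theorem~A is expected for every block \cite{Che26c}. We do
not prove this: the construction of $M$ uses the inertial hypothesis.

For an $A$-invariant inertial block $b$, one may also ask for an
$A/G$-graded Morita equivalence between $\OO Ab$ and $\OO N_A(D)c$, as in
\cite{PZ12,ZZ26}. Section~\ref{sec:obstruction} trivializes the
$(1+J_b)$-valued cocycle of Proposition~\ref{prop:T} only after applying
the central character of each $\chi$. We do not know whether it can
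always be trivialized integrally.

\end{document}
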